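\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\hmP}{\hat{\mathbb{P}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\lt}{\underline{t}}
\newcommand{\ut}{\overline{t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Equidistribution and response for random beta-transformations]{Equidistribution from every point and linear response for random dynamical systems of beta-transformations}
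\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study i.i.d.\ compositions of the maps $T_\be(x)=\be x$ (mod $1$), $\be>1$, whose slopes are driven by a bounded noise of arbitrary law, for example two maps chosen by a biased coin. For almost every value of the parameters we determine the behavior of every initial point: almost surely its orbit either hits $0$ or is equidistributed for the absolutely continuous stationary measure. In particular, this measure and the Dirac mass at $0$ are the only ergodic stationary measures. We also give an exponential rate of convergence. As an application, we show that at almost every parameter the stationary measure is differentiable with respect to the slopes, and we compute its derivative. This linear response fails almost everywhere when there is no noise, and it fails on a residual set when the noise takes finitely many values.
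\end{abstract}
\maketitle

\section{Introduction}

The beta-transformation $T_\be(x)=\be x-[\be x]$, $\be>1$, preserves a unique absolutely continuous probability measure, whose density is a series along the orbit of $1$ (see \cite{Re}, \cite{Pa}). Formulas of this kind for random piecewise linear maps were obtained by Kalle and Maggioni \cite{KM}. For i.i.d.\ compositions of possibly uncountably many beta-transformations, Suzuki \cite{Su} expressed the stationary density through the random orbit of $1$. For finitely many maps he deduced that it is analytic in the probabilities with which the maps are chosen. Two basic questions remain. Are there other stationary measures, and what happens to the orbit of a prescribed point? Does the stationary measure respond differentiably when the maps themselves are changed?

The first question has a complete answer for large non-amenable groups of toral automorphisms, due to Bourgain, Furman, Lindenstrauss and Mozes \cite{BFLM} and Benoist and Quint \cite{BQ}. The branches of beta-transformations generate a solvable group, and for the slopes $2$ and $3$ the question contains Furstenberg's $\times2,\times3$ problem. For non-integer slopes, Hochman and Shmerkin \cite{HS} proved rigidity under entropy and Pisot assumptions, and Zhao \cite{Zh} treated two special families of pairs. These results concern measures invariant under each of the maps, which is much stronger than stationarity.

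For a single piecewise expanding map the second question has in general a negative answer. Keller's modulus of continuity $\ep\log(1/\ep)$ \cite{Ke} cannot be improved (\cite{Ba}, \cite{BS}), and de Lima and Smania \cite{LS} showed that differentiability fails almost everywhere in transversal families of piecewise expanding unimodal maps. Positive results for random interval maps assume full branches \cite{BRS}, a common singular value \cite{ORR}, or a noise with a density \cite{GG}. None of them covers two beta-transformations with varying slopes. For a class of piecewise hyperbolic maps, Wormell \cite{Wo} derived the convergence of the formal response series from a conjectural mixing property of certain singular measures. The corresponding property in our setting is rapid equidistribution of the random orbit of $1$, so the two questions are linked.

In this paper we answer both questions for almost every parameter. The basic example consists of $k\geq2$ maps $T_{\be_1},\dots,T_{\be_k}$ chosen with any fixed positive probabilities, the parameter being $(\be_1,\dots,\be_k)\in(1,\infty)^k$. We also allow a bounded noise of any non-degenerate law on $\log\be$, the parameters being its position and amplitude.

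First, we show that the orbit of \emph{every} point almost surely hits $0$ or is equidistributed, and we classify all stationary measures, with no entropy assumption (Theorem \ref{A}). We also give a quantitative version, which yields exponential convergence for the orbit of $1$ (Theorem \ref{B}).

Second, we prove linear response with respect to the slopes, with an explicit derivative and a power-saving error term (Theorem \ref{C}). Thus even a two-valued noise restores linear response.

Finally, we show that the noise is necessary for this, and that for finitely many maps the exceptional null set is residual (Theorem \ref{D}). We stress that our method uses at least two parameters and expanding maps, and that it does not exhibit an explicit good parameter.

The main step is the passage from almost every point to every point. A point and two parameters give three variables, so the orbits along three typical noise sequences are nearly independent functions of them. Consequently, pulling back a bad set cubes its measure, while the scale at which it is resolved is only raised to the power $5/2$. After boundedly many steps the bad set is smaller than one cell, hence empty. Several ingredients have classical models. These are the transversality method \cite{PS}, Tsujii's non-degeneracy condition for lacunary series \cite{Ts}, the Loomis--Whitney inequality \cite{LW}, and the repeated squaring of an exceptional set in Rogers's covering argument \cite{Ro}.

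Section 2 fixes the setting and collects basic estimates. Section 3 proves transversality. Section 4 treats equidistribution and stationary measures, and Section 5 treats linear response.

\section{Preliminaries}

\subsection{Random dynamics with parameters}
Let $k\geq2$ and let $\Sigma\subset\R^k$ be the simplex spanned by the standard basis $e_1,\dots,e_k$. Fix a probability measure $\hmP$ on $\Sigma$ whose support contains $e_1$ and $e_2$. Let $\om_1,\om_2,\dots$ be independent with law $\hmP$, and let $\cF_n=\sigma(\om_1,\dots,\om_n)$. For a parameter $t\in(0,\infty)^k$ put
\[\be_i=e^{t_i},\quad b_n=e^{\ip{t}{\om_n}},\quad N_n=\om_1+\dots+\om_n,\quad \la_n=b_1\cdots b_n=e^{\ip{t}{N_n}}.\]
The orbit and the digits of $x\in[0,1]$ are given by $x_0=x$, $x_n=T_{b_n}x_{n-1}$ and $d_n=[b_nx_{n-1}]$. We write $\mP_x,\E_x$ to indicate the initial point and set $Pf(x)=P_tf(x)=\E_xf(x_1)$. The orbit of $1$ is denoted by $z_n$. A probability measure $\nu$ is \emph{stationary} if $\nu(Pf)=\nu(f)$ for all bounded Borel $f$.

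If $\hmP=\sum p_i\delta_{e_i}$, then $T_{\be_i}$ is chosen with probability $p_i$. If $k=2$, then $\log b_n=t_1+(t_2-t_1)\xi_n$ with $\xi_n\in[0,1]$. Every compactly supported law on $(1,\infty)$ other than a Dirac mass belongs to such a family.

By \cite[Theorem 3.1]{Su}, the absolutely continuous stationary measure $\mu_t$ has density $\phi_t/\|\phi_t\|_1$, where
\begin{equation}\label{density}
\phi_t=\sum_{n\geq0}\E\bigl[\la_n^{-1}\1_{[0,z_n]}\bigr].
\end{equation}

We let $t$ range over a compact cube $V\subset[\lt,\ut]^k$, where $0<\lt\leq1$. The positive constants $C,c$ may change from line to line and depend on $V$ and $\hmP$. In statements about an individual $t$ they may also depend on $t$. We write $|E|$ for Lebesgue measure. Functions are defined everywhere, $\bigvee f$ is the total variation, and $\|f\|_{BV}=\|f\|_\infty+\bigvee f$. Since $1\leq\phi_t\leq C$, stationarity gives
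\begin{equation}\label{L1}
\|P^nf\|_1\leq C\|f\|_1\qquad(n\geq0).
\end{equation}

\subsection{Cylinders}
A \emph{word} is an element $w=(\om_1,\dots,\om_n)$ of $\Sigma^n$. A \emph{string} is a sequence $d=(d_1,\dots,d_n)$ of integers in $[0,e^{\ut}]$. Put $\la_w(t)=\la_n$ and $a_{w,d}(t)=\sum_{j\leq n}d_j/\la_j$. If $x$ has digits $d$ along $w$, then
\begin{equation}\label{expansion}
x=a_{w,d}(t)+x_n/\la_w(t).
\end{equation}
The first and second derivatives of $a_{w,d}$ and $1/\la_w$ are bounded on $V$, uniformly in $n,w,d$. The \emph{cylinder} of $d$ is the set of $x\in[0,1)$ with digits $d$ along $w$. We call $d$ \emph{admissible at $t$} if its cylinder is non-empty.

\begin{lemma}\label{cyl}
Let $w$ be a word of length $n\geq1$.

(1) The cylinder of $d$ is $a_{w,d}(t)+\la_w(t)^{-1}[0,r_{w,d}(t))$, where $r_{w,d}(t)\in[0,1]$ is non-decreasing in each $t_i$.

(2) For every interval $I$, at most $C\la_w|I|+n+1$ admissible strings satisfy $a_{w,d}\in I$. In particular there are at most $C\la_w$ admissible strings.

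(3) For $y\in[0,1]$, the function $(t,x)\mapsto\1_{[0,y)}(x_n)$ is locally constant outside the graphs of at most $e^{Cn}$ functions of $t$, each of which is $C$-Lipschitz.
\end{lemma}

\begin{proof}
(1) For $y\geq0$, the point $a_{w,d}+y/\la_n$ lies in the cylinder if and only if
$\la_i(\sum_{i<j\leq n}d_j/\la_j+y/\la_n)<1$ for $0\leq i\leq n$. These expressions increase with $y$ and do not increase with $t$.

(2) If the last non-zero digit of $d$ is $d_j$, then $a_{w,d}$ is the right endpoint of the cylinder of $(d_1,\dots,d_{j-1},d_j-1)$, which has length $1/\la_j$. For fixed $j$ these cylinders are disjoint. Hence the count is at most $1+\sum_{j\leq n}(\la_j|I|+1)$.

(3) Near a point where $x_n\neq0$, the digits are constant and $x_n$ is continuous. So it suffices to remove the graphs of $a_{w,d}$ and $a_{w,d}+y/\la_w$ for all strings $d$.
\end{proof}

Call a string of length $m$ \emph{sparse} if fewer than $\kappa m$ of its entries are non-zero. By the entropy bound for binomial sums, we can fix $\kappa\in(0,1/2)$ so that for every $m$ there are at most $e^{\lt m/2}$ sparse strings. Thus, for each word,
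\begin{equation}\label{sparse}
\begin{gathered}
\{x\in[0,1):(d_1,\dots,d_m)\text{ is sparse}\}\text{ consists of at most}\\
e^{m/2}\text{ intervals, of total length at most }e^{-\lt m/2}.
\end{gathered}
\end{equation}
For $1\leq M\leq m$, let $H_{m,M}$ be the event that at least $M$ of $d_1,\dots,d_m$ are non-zero.

\subsection{Loss of memory for densities}

\begin{lemma}\label{mix}
For $t\in V$, $r\in[0,1]$ and bounded Borel $f$,
\[\Bigl|\int_0^r\bigl(P_t^nf-\mu_t(f)\bigr)dx\Bigr|\leq Ce^{-cn}\|f\|_\infty.\]
Moreover, if $f=\1_{[0,y)}$, $s,t\in V$ and $n\geq1$, then
\begin{equation}\label{cont}
\|P_t^nf-P_s^nf\|_1\leq e^{Cn}|t-s|,\qquad|\mu_t(f)-\mu_s(f)|\leq Ce^{-cn}+e^{Cn}|t-s|.
\end{equation}
\end{lemma}

\begin{proof}
Let $U_r$ be the uniform law on $[0,r)$. As in \cite[Lemma 2.3]{Su}, its image under $T_b$ is $\frac{[br]}{br}U_1+\frac{T_br}{br}U_{T_br}$. Averaging over $b$ defines a Markov kernel $\Pi$ on the endpoints $r\in(0,1]$. The function $W(r)=1/r$ satisfies $\Pi W\leq e^{-\lt}W+1$. From $r$, the chain avoids $1$ for $n$ steps with probability at most $e^{-\lt n}/r$. From $1$, it stays at $1$ with probability at least $1/2$. So for each $R$ there is $n_0=n_0(R,\lt)$ with $\Pi^{n_0}(r,\{1\})\geq2^{-n_0-1}$ on $\{W\leq R\}$.

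These are the drift and minorization hypotheses of Harris's theorem \cite{HM} for $\Pi^{n_0}$, with $R=3/(1-e^{-\lt})$. It gives a law $\varpi$ with $\|\Pi^n(r,\cdot)-\varpi\|_{TV}\leq Ce^{-cn}/r$, where $C,c$ depend only on $\lt$. Since $\mu_t$ is stationary and is a mixture of the $U_r$, it equals $\int U_r\,d\varpi(r)$. This proves the first claim. The first inequality in \eqref{cont} follows from Lemma \ref{cyl} (3), and the second then follows from the first claim with $r=1$.
\end{proof}

\section{Transversality for almost every parameter}

Define
\[S=S(t,x,\om)=\sum_{j\geq0}\frac{x_j}{\la_j}\,\om_{j+1}\in\R^k.\]
Let $w$ be the first $n$ letters of $\om$ and $d$ the digits of $x$ along $w$. Since $d_j/\la_j=x_{j-1}/\la_{j-1}-x_j/\la_j$, summation by parts gives
\begin{equation}\label{grad}
\nabla a_{w,d}(t)=-S+O(n/\la_w).
\end{equation}
We identify $\R^2$ with the span of $e_1,e_2$. The aim of this section is to show that the projection of $S$ to $\R^2$ does not concentrate near a line.

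\begin{proposition}\label{trans}
Almost every parameter lies in the interior of a cube $V$ for which there are $\delta,c_*>0$ with the following property. For all $t\in V$, $x\in[0,1]$, $1\leq M\leq m$, unit vectors $v\in\R^2$ and intervals $I$ with $|I|\leq\delta e^{-\ut m}$,
\[\mP_x\bigl(H_{m,M},\ \ip{v}{S}\in I\bigr)\leq e^{-c_*M}.\]
\end{proposition}

We need two lemmas about limits of orbits. A \emph{tree} for $(\be_1,\be_2)$ is a family of points $y_u\in[0,1]$, indexed by the finite sequences $u$ in the symbols $1,2$, such that $\be_iy_u-y_{ui}\in\Z$ for all $u$ and $i$. We put $\la_u=\prod_j\be_{u_j}$.

\begin{lemma}\label{tree1}
For every $\be_2>1$ and almost every $\be_1>1$, every tree satisfies $\inf_uy_u=0$.
\end{lemma}

\begin{proof}
Fix $\eta>0$ and a compact interval $I_0\subset(1,\infty)$. We consider only trees with values in $[\eta,1]$ and $\be_1\in I_0$. The pairs consisting of $\be_1$ and such a tree form a compact space. The string of a tree is $(\be_2y_{2^{j-1}}-y_{2^j})_{j\leq n}$, where $2^j$ denotes the symbol $2$ repeated $j$ times. For $E\subset I_0$, let $\cD_n(E)$ be the set of strings of trees with $\be_1\in E$. Subtrees are trees, so $\#\cD_n(E)$ is submultiplicative. Put
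\[g(E)=\lim_n(\#\cD_n(E))^{1/n}=\inf_n(\#\cD_n(E))^{1/n},\qquad g(b)=g(\{b\}).\]
If a tree exists for $\be_1=b$, then $g(b)\geq1$. By compactness, $\cD_n(I)=\cD_n(\{b\})$ for a small neighborhood $I$ of $b$. Hence $g(I)\to g(b)$ as $I$ shrinks to $b$.

We first show that $g(I_0)<\be_2$. Take $L$ with $\be_2^L\eta>1$. A string in $\cD_n(I_0)$ has no $L$ consecutive zeros. Its cylinder for $T_{\be_2}$ has length at least $\eta\be_2^{-n}$, by the criterion in the proof of Lemma \ref{cyl} (1). In any cylinder, the points whose next $L$ digits vanish have proportion at least $\be_2^{-L}$. Thus $\eta\be_2^{-n}\#\cD_n(I_0)\leq(1-\be_2^{-L})^{[n/L]}$, as required.

Next, $\be_1=(e+y_1)/y_\emptyset$ with a bounded integer $e$. The strings of the tree and of its subtree at $1$ determine $y_\emptyset$ and $y_1$ up to $\be_2^{-n}$. So they confine $\be_1$ to a set of measure $C\be_2^{-n}$. For every interval $I\subset I_0$ this gives
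\[\int_Ig(b)^n\,db\leq\int_I\#\cD_n(\{b\})\,db\leq C\be_2^{-n}(\#\cD_n(I))^2,\]
and hence $\esssup_Ig\leq g(I)^2/\be_2$. Let $g^*=\esssup_{I_0}g$. Cover $\{g\leq g^*\}$ by countably many intervals with $g(I)\leq g^*+\ep$ and let $\ep\to0$. We obtain $g^*\leq(g^*)^2/\be_2$. As $g^*<\be_2$, it follows that $g^*=0$. Taking countably many $\eta$ and $I_0$ completes the proof.
\end{proof}

\begin{lemma}\label{tree2}
Suppose that $\be_1,\be_2$ are algebraically independent and satisfy the conclusion of Lemma \ref{tree1}. For every tree with $y_\emptyset>0$ and every non-zero $v\in\R^2$, the function
\[u\in\{1,2\}^\N\longmapsto\sum_{j\geq0}v_{u_{j+1}}\,y_{u_1\dots u_j}/\la_{u_1\dots u_j}\]
is not constant.
\end{lemma}

\begin{proof}
Suppose that it is constant. Then the same is true for every subtree. We claim that some subtree has all its values in $(0,1)$. If $y_\emptyset=1$, every other value is a non-constant integer polynomial in $\be_1,\be_2$, so it is not an integer. Otherwise, if the tree takes an integer value, there are $u,i$ with $y_u\in(0,1)$ and $y_{ui}\in\Z$. Then $y_u=e/\be_i$ for an integer $e\geq1$. Let $i'\neq i$. Each $y_{ui'u'}$ equals $e\la_{u'}\be_{i'}/\be_i$ minus an integer combination of the monomials $\la_{u''}$, where $u''$ runs over the suffixes of $u'$, including the empty one. The first monomial differs from all of these, so $y_{ui'u'}\notin\Z$. This proves the claim.

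The set $Y$ of values of this subtree is invariant under $T_{\be_1}$ and $T_{\be_2}$, and $\inf Y=0$. If $y\in Y$ and $\be_1^i\be_2^jy<1$, then $\be_1^i\be_2^jy\in Y$. The gaps of $\N\log\be_1+\N\log\be_2$ tend to zero, so $Y$ is dense, as in \cite{Fu}.

Put $G_i(y)=\sum_{j\geq0}\be_i^{-j}T_{\be_i}^jy$. Comparing the two constant sequences $u$ gives $v_1G_1=v_2G_2$ on $Y$. The function $G_2$ is continuous at $1/\be_1$, because the $T_{\be_2}$-orbit of this point never hits $0$. At the same point $G_1$ has right limit $1/\be_1$, while its lower left limit is at least $2/\be_1$. Hence $v_1=0$, and then $v_2=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
Let $t^0\in(\lt,\ut)^k$ satisfy the assumptions of Lemma \ref{tree2}. Write $S^{(\ell)}$ for the sum of the first $\ell$ terms of $S$. Let $O_i$ be the $1/\ell$-neighborhood of $e_i$ and put $p_\ell=\min_{i=1,2}\hmP(O_i)>0$. We claim that, for all large $\ell$,
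\begin{equation}\label{onestep}
\mP_x\bigl(\ip{v}{S^{(\ell)}}\notin I\bigr)\geq p_\ell^{\,\ell}
\end{equation}
whenever $|t-t^0|\leq1/\ell$, $x\geq e^{-\ut}$, $v\in\R^2$ is a unit vector and $|I|\leq1/\ell$.

Suppose that \eqref{onestep} fails. Then each $O_i$ contains a first letter given which the event has conditional probability less than $p_\ell^{\,\ell-1}$. Repeating this, we get a binary tree of words of depth $\ell$, with letters in $O_1$ and $O_2$, such that $\ip{v}{S^{(\ell)}}\in I$ on every branch. If this happens for infinitely many $\ell$, pass to a subsequence along which $v$ and the orbit point at each vertex converge. The limit is a tree for $t^0$ which contradicts Lemma \ref{tree2}, since the series converge uniformly.

Fix $\ell$ so large that also $|S-S^{(\ell)}|\leq\delta:=1/(3\ell)$, and take $V$ within distance $1/\ell$ of $t^0$. Let $\tau_1$ be the first $j\geq0$ with $x_j\geq e^{-\ut}$, and let $\tau_{i+1}$ be the first such $j\geq\tau_i+\ell$. Since $d_{j+1}\neq0$ implies $x_j\geq e^{-\ut}$, on $H_{m,M}$ at least $M/\ell$ of these stopping times are less than $m$. At such a time $\tau$ we have $\la_\tau|I|\leq\delta$. So the condition $\ip{v}{S}\in I$ confines $\ip{v}{S^{(\ell)}}$, computed for the orbit restarted at $\tau$, to an $\cF_\tau$-measurable interval of length $1/\ell$. This event is $\cF_{\tau+\ell}$-measurable. By \eqref{onestep} and successive conditioning, the probability in question is at most $(1-p_\ell^{\,\ell})^{M/\ell}$.
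\end{proof}

From now on $V$ is a cube as in Proposition \ref{trans}. After shrinking it, we may assume that its vertices are dyadic rationals and that, for some $\chi>0$,
\begin{equation}\label{chi}
|\ip{t}{\E\om_1}-\chi|\leq\chi/10\qquad(t\in V).
\end{equation}
The interiors of countably many such cubes cover almost every parameter.

\section{Equidistribution and stationary measures}

Let $\pi(x)=\mP_x(x_n=0\text{ for some }n)$. This function vanishes outside a countable set, because $\sum_x\mP_x(x_n=0)\leq e^{Cn}$ by \eqref{expansion}. We prove the following two theorems.

\begin{theorem}\label{A}
For almost every $t\in(0,\infty)^k$ the following statements hold.

(1) For every $x\in[0,1]$, almost surely either $x_n=0$ for some $n$, or the sequence $(x_n)$ is equidistributed with respect to $\mu_t$.

(2) For every $x\in[0,1]$ and every $f$ of bounded variation,
\[\lim_{n\to\infty}P_t^nf(x)=\pi(x)f(0)+(1-\pi(x))\mu_t(f).\]

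(3) Every stationary measure is a convex combination of $\delta_0$ and $\mu_t$.
\end{theorem}

\begin{theorem}\label{B}
There is an integer $K$, depending only on $V$ and $\hmP$, with the following property. Let $q_m(x)$ be the probability that the first $(K+1)m$ digits of $x$ contain a sparse block of $m$ consecutive digits. For almost every $t\in V$,
\begin{equation}\label{rate}
|P_t^nf(x)-\mu_t(f)|\leq C\|f\|_{BV}\bigl(ne^{-cm}+q_m(x)\bigr)
\end{equation}
for all $x\in[0,1]$, $m\geq1$, $n\geq Km$ and $f$ of bounded variation. Moreover, for any prescribed $x\in(0,1]$, such as $x=1$, almost every $t\in V$ satisfies
\[|P_t^nf(x)-\mu_t(f)|\leq C_{t,x}e^{-cn}\|f\|_{BV}\qquad(n\geq0).\]
\end{theorem}

\subsection{Most initial points}

\begin{lemma}\label{mean}
For $f=\1_{[0,y)}$ we have $\int_V\|P_t^nf-\mu_t(f)\|_1\,dt\leq Ce^{-cn}$, uniformly in $y\in[0,1]$.
\end{lemma}

\begin{proof}
Let $n$ be large and put $l=[\ep n]$ and $m=[\ep^2n]$, where $\ep$ is a small constant. Fix $t_2,\dots,t_k$ and regard $t$ as the variable $t_1$. Divide its range into intervals of equal length $\rho\in[e^{-\lt n},2e^{-\lt n}]$. Let $I$ be one of them and $s$ its left endpoint. Put $\eta=\delta e^{-\ut m}/4$, so that $n\rho=o(\eta)$, and let $F=P_s^lf-\mu_s(f)$.

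For a word $w$ of length $n$ put $F_{w,d}=F\1_{[0,r_{w,d}(s))}$, extended by zero to $\R$. By Lemma \ref{mix}, it has a primitive bounded by $Ce^{-cl}$. By Lemma \ref{cyl} (1), for $t\in I$ the intervals $a_{w,d}(t)+\la_w(t)^{-1}[0,r_{w,d}(s))$ lie in the corresponding cylinders at $t$. Their total length is $\la_w(s)/\la_w(t)\geq1-n\rho$. On their union,
\[F(x_n)=\sum_dF_{w,d}\bigl(\la_w(t)(x-a_{w,d}(t))\bigr).\]
Let $w'$ be an independent word, and abbreviate $a=a_{w,d}$, $a'=a_{w',d'}$, $\la=\la_w$, $\la'=\la_{w'}$. Up to an error $O(n\rho^2)$, the integral $\int_I\|P_t^nF\|_2^2\,dt$ equals
\begin{equation}\label{pairs}
\E\sum_{d,d'}\int_I\int_\R F_{w,d}(\la(x-a))\,F_{w',d'}(\la'(x-a'))\,dx\,dt.
\end{equation}
A dot will denote the derivative in $t$.

Consider first the pairs with $|\dot a(s)-\dot a'(s)|<\eta$. For given $w,w'$ the integrands have disjoint supports. On these supports \eqref{grad} gives $|\ip{e_1}{S-S'}|\leq2\eta$, for any continuations of the words. By Proposition \ref{trans} with $M=\lceil\kappa m\rceil$ and by \eqref{sparse}, these pairs contribute $O(\rho e^{-cm})$.

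Now take any other pair with a non-zero integrand. Both strings are admissible at $s$, and $|a-a'|\leq C\rho$ on $I$. By Lemma \ref{cyl} (2) there are at most $Cn\rho\la\la'$ such pairs. Substitute $x=a'+y'/\la'$ and put $h=a'-a+y'/\la'$. The integral becomes
\[\int_0^1F_{w',d'}(y')\int_IF_{w,d}(\la h)\,\frac{dt}{\la'}\,dy'.\]
The derivative of $\la h$ is $\la g$, where $g=\dot h+h\dot\la/\la$ satisfies $|g|\geq\eta-Cn\rho\geq\eta/2$ and $|\dot g|\leq Cn$. Hence the supremum and the variation of $1/(\la\la'g)$ on $I$ are $O(1/(\eta\la\la'))$. Integration by parts bounds the inner integral by $Ce^{-cl}/(\eta\la\la')$. Altogether,
\[\frac1\rho\int_I\|P_t^nF\|_2^2\,dt\leq C\bigl(n\rho+e^{-cm}+ne^{\ut m-cl}\bigr).\]
By \eqref{L1} and \eqref{cont}, the functions $P_t^nF$ and $P_t^{n+l}f-\mu_t(f)$ differ in $L^1$ by $O(e^{-cl}+e^{Cl}\rho)$. For small $\ep$ all these terms are exponentially small in $n$. This proves the estimate at time $n+l$, and \eqref{L1} extends it to the intermediate times.
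\end{proof}

For a small power $\rho$ of $2$, a \emph{$\rho$-cell} is a half-open dyadic cube of side $\rho$ in $V\times[0,1)$. We disregard the boundary of $V$. Put
\[\Delta_n(t,x)=\sup_y\bigl|\mP_x(x_n<y)-\mu_t([0,y))\bigr|.\]
Writing $f$ as a difference of monotone functions gives Koksma's inequality $|P^nf(x)-\mu_t(f)|\leq\Delta_n(t,x)\bigvee f$.

\begin{lemma}\label{base}
There are an integer $C_0$ and $c_0>0$ such that, for large $n$ and $\rho=2^{-C_0n}$, the set $\{\Delta_n>e^{-c_0n}\}\subset V\times[0,1)$ is covered by $\rho$-cells of total measure at most $e^{-c_0n}$.
\end{lemma}

\begin{proof}
Let $G=\lceil e^{\ep n}\rceil$ and $Y=\{i/G:0\leq i\leq G\}$. For each word of length $n$, the cells meeting one of the graphs of Lemma \ref{cyl} (3), for some $y\in Y$, have total measure at most $e^{Cn}\rho$. Discard the cells for which this happens with probability greater than $1/G$. Their measure is at most $Ge^{Cn}\rho$. Discard also the cells at every point of which
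\[\max_{y\in Y}|\mP_x(x_n<y)-\mu_t([0,y))|>1/G.\]
By Lemma \ref{mean}, their measure is at most $CG^2e^{-cn}$.

On a remaining cell and for $y\in Y$, the probability $\mP_x(x_n<y)$ oscillates by at most $1/G$. By \eqref{cont}, $\mu_t([0,y))$ oscillates by at most $Ce^{-cn}+e^{Cn}\rho$. Take $\ep$ small and $C_0$ large. Since $\mu_t$ has bounded density, $\Delta_n\leq C/G$ on the remaining cells, and the lemma follows.
\end{proof}

\subsection{From most points to every point}
Put $n(\rho)=\lceil\frac{5}{4\chi}\log\frac1\rho\rceil$. The next lemma is the main step.

\begin{lemma}\label{cube}
There is $C_1$ with the following property. Let $m$ be large, let $1\leq M\leq m$, and let $\rho$ be a power of $4$ with $e^{-m^2}\leq\rho\leq e^{-C_1m}$. Let $Q\subset V$ be a dyadic cube of side $\rho$, and let $B\subset[0,1)$ be a union of dyadic intervals of length $\rho$. Then the set
\[Z=\bigl\{(t,x)\in Q\times[0,1):\ \mP_x(H_{m,M},\ x_{n(\rho)}\in B)>3e^{-c_*M/3}\bigr\}\]
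is covered by $\rho^{5/2}$-cells of total measure at most $e^{C_1m}|B|^3|Q|$.
\end{lemma}

\begin{proof}
Write $n=n(\rho)$ and $r=\delta e^{-\ut m}/2$. For large $C_1$ we have $m\leq n\leq Cm^2$ and $n\rho=o(r^2)$. Call a word of length $n$ \emph{regular} if $\rho^{-1}\leq\la_w\leq\rho^{-3/2}$ throughout $V$. By \eqref{chi} and Hoeffding's inequality, the other words have probability at most $C\rho^c\leq e^{-c_*m/3}$.

Let $s$ be the upper corner of $Q$. For regular words $w^1,w^2,w^3$ and strings $d^1,d^2,d^3$, write $a_i=a_{w^i,d^i}$, $\Lambda_i=\la_{w^i}(s)$ and
\[\Phi(t,x)=\bigl(x-a_1(t),\,x-a_2(t),\,x-a_3(t)\bigr).\]
Let $\mathcal T(w^1,w^2,w^3)$ consist of the triples of strings such that each $d^i$ is admissible at $s$, $|a_i(s)-a_1(s)|\leq C\rho$, and the Jacobian of $\Phi$ in the variables $(t_1,t_2,x)$ has modulus at least $r^2/2$ at $t=s$. If one of the words is not regular, let $\mathcal T$ be empty. Let $B^+$ be the $Cn\rho$-neighborhood of $B$, so that $|B^+|\leq C'n|B|$. Averaging over three independent words, define
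\[\Psi(t,x)=\E\sum_{\mathcal T(w^1,w^2,w^3)}\ \prod_{i=1}^3\1_{B^+}\bigl(\Lambda_i(x-a_i(t))\bigr).\]

We first bound $\Psi$ from below. Let $(t,x)\in Z$ and take three independent noise sequences. With probability at least $8e^{-c_*M}$, all three begin with regular words, belong to $H_{m,M}$ and send $x$ into $B$ at time $n$. Let $S^1,S^2,S^3$ be the projections to $\R^2$ of their vectors $S$. If $|\det(S^2-S^1,S^3-S^1)|<r^2$, then either $S^2$ is within $r$ of $S^1$, or $S^3$ is within $r$ of the line through $S^1$ and $S^2$. By Proposition \ref{trans}, excluding these cases costs at most $2e^{-c_*M}$.

In the remaining cases the digits of $x$ form a triple in $\mathcal T$, by Lemma \ref{cyl} (1), \eqref{expansion} and \eqref{grad}. If $(t',x')$ lies in the $\rho^{5/2}$-cell of $(t,x)$, then
\[\Lambda_i(x'-a_i(t'))=\frac{\la_{w^i}(s)}{\la_{w^i}(t)}\,x^i_n+O(\Lambda_i\rho^{5/2})=x_n^i+O(n\rho)\in B^+,\]
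where $x_n^i$ is the image of $x$ along $w^i$. Therefore $\Psi\geq e^{-c_*m}$ on every $\rho^{5/2}$-cell that meets $Z$.

We now bound the integral of $\Psi$. Lemma \ref{cyl} (2) and $\Lambda_i\rho\geq1$ give
\[\#\mathcal T\leq Cn^2\rho^2\Lambda_1\Lambda_2\Lambda_3.\]
Fix a triple in $\mathcal T$ and fix $t_3,\dots,t_k$. On the corresponding convex slice of $Q\times\R$, the derivative of $\Phi$ differs by $O(\rho)$ from a constant matrix whose inverse has norm $O(r^{-2})$. Hence $\Phi$ is injective there, with Jacobian at least $r^2/4$ in modulus. The integral over $Q\times\R$ of the product in $\Psi$ is thus at most $4r^{-2}\rho^{k-2}|B^+|^3/(\Lambda_1\Lambda_2\Lambda_3)$. Consequently
\[\int_{Q\times\R}\Psi\leq Cn^5r^{-2}|B|^3|Q|.\]
Markov's inequality finishes the proof.
\end{proof}

Let $R_n(m,M)$ be the event that every block of $m$ consecutive digits among $d_1,\dots,d_n$ has at least $M$ non-zero entries.

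\begin{proposition}\label{key}
There is an integer $K$ such that the following holds for almost every $t\in V$. For all $x\in[0,1]$, $1\leq M\leq m$ and $n\geq Km$, there is an event $A\in\cF_n$ with $R_n(m,M)\subset A\subset\{x_{n-Km}\neq0\}$ such that, for every $f$ of bounded variation,
\[\bigl|\E_x\bigl[\1_A\,(f(x_n)-\mu_t(f))\mid\cF_{n-Km}\bigr]\bigr|\leq Ce^{-cM}\|f\|_\infty+e^{-m}\bigvee f.\]
\end{proposition}

\begin{proof}
Let $\alpha=c_0/(2C_0\log2)$ and choose $J$ with $\alpha(11/10)^J>1$. Then choose a large multiple $L$ of $2^J$. For large $m$ and $M\leq m$ put
\[\rho_0=2^{-C_0Lm},\qquad\rho_j=\rho_0^{(5/2)^j},\qquad\sigma_j=\rho_0^{\alpha(11/4)^j}.\]
We construct unions $B_j$ of $\rho_j$-cells, $0\leq j\leq J$. At each step we exclude some parameters, so that the fiber of $B_j$ over every remaining parameter has measure at most $\sigma_j$.

Let $B_0$ be the cover given by Lemma \ref{base} at time $Lm$. Then $|B_0|\leq\sigma_0^2$, and $\Delta_{Lm}\leq e^{-m}$ outside $B_0$. Exclude the cubes of side $\rho_0$ over which the fiber has measure greater than $\sigma_0$. Their total measure is at most $\sigma_0\leq e^{-m}$.

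Given $B_j$, apply Lemma \ref{cube} to each remaining cube of side $\rho_j$ and the fiber of $B_j$ over it. Let $B_{j+1}$ be the union of the $\rho_{j+1}$-cells meeting the resulting sets $Z$. Then $|B_{j+1}|\leq e^{C_1m}\sigma_j^3|V|$. Exclude the cubes of side $\rho_{j+1}$ over which its fiber has measure greater than $\sigma_{j+1}$. Their total measure is at most $e^{C_1m}\sigma_j^{1/4}|V|\leq e^{-m}$, as $L$ is large.

Since $\sigma_J<\rho_J$, the fiber of $B_J$ over each remaining parameter is empty. Over all $M\leq m$ we have excluded measure at most $(J+1)me^{-m}$. By the Borel--Cantelli lemma, almost every $t$ is excluded for only finitely many $m$. For these $m$, and for small $m$, take $A=R_n(m,M)$ and enlarge $C$.

For the other $m$, consider $J+1$ consecutive stages of lengths
\[n(\rho_{J-1}),\ \dots,\ n(\rho_0),\ Lm,\]
the last of which ends at time $n$. Choose $K$ so that their total length is less than $Km$. Let $A$ be the event that each of the first $J$ stages has at least $M$ non-zero digits among its first $m$ digits. It satisfies the required inclusions.

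At the start of the first stage the orbit lies in $[0,1)$, outside the empty fiber of $B_J$. Suppose it lies outside the fiber of $B_{j+1}$ at the start of the stage of length $n(\rho_j)$. By construction, the conditional probability that this stage satisfies the digit condition and ends in the fiber of $B_j$ is at most $3e^{-c_*M/3}$. Thus, given $\cF_{n-Km}$, the probability that $A$ occurs and the last stage starts in the fiber of $B_0$ is at most $3Je^{-c_*M/3}$. The event $A$ is decided before the last stage. Applying Koksma's inequality to that stage gives the result.
\end{proof}

\subsection{Visits near the fixed point}
It remains to control long runs of zero digits, first for all points simultaneously and then more precisely for a prescribed point.

\begin{lemma}\label{runs}
For almost every $t\in V$ and every $x\in[0,1]$, almost surely either $x_n=0$ for some $n$, or the longest run of zeros in $d_1,\dots,d_n$ has length $O(n^{2/3})$.
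\end{lemma}

\begin{proof}
Let $n$ be large and let $\om,\om'$ be two noise sequences. Consider the sums
\[R(t)=\sum_{i=1}^qc_ie^{-\ip{t}{v_i}},\qquad q\leq2n^{1/4},\]
where the $c_i$ are non-zero integers with $|c_i|\leq e^{\ut}$, the $v_i$ belong to $\{N_j,N'_j:j\leq n\}$, and $|v_i-v_1|_1\geq1/4$ for $i\geq2$. Here $|\cdot|_1$ is the $\ell^1$ norm. There are $\exp(O(n^{1/4}\log n))$ such sums. Call $(\om,\om')$ \emph{resonant at $t$} if one of them satisfies $|R(t)|\leq\exp(-n^{3/5})e^{-\ip{t}{v_1}}$.

We estimate the measure of these $t$ by a standard sublevel argument. For a given sum, choose $\nu\neq0$ with $|\nu|\leq Cq$ such that $\nu_i=\ip{\nu}{v_1-v_i}$ satisfies $|\nu_i|\geq1$ for $i\geq2$. This is possible because $q$ slabs of bounded width cannot cover a ball of radius $Cq$. On a line $t+s\nu$, the sum divided by its first term has the form $h(s)=1+\sum_{i\geq2}c'_ie^{\nu_is}$. Since $\prod_{i\geq2}(1-\nu_i^{-1}\partial_s)h=1$, we have $\max_{i<q}|h^{(i)}(s)|\geq2^{-q}$ for every $s$.

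Let $\ep=\exp(-n^{1/3})$. If $|h(s)|<(\ep/2)^q$, then for some $1\leq i<q$,
\[|h^{(i-1)}(s)|<2^{-q}\ep^{q-i+1}\quad\text{and}\quad|h^{(i)}(s)|\geq2^{-q}\ep^{q-i}.\]
By Rolle's theorem, a non-zero real exponential sum with at most $q$ terms has fewer than $q$ zeros. So $h^{(i-1)}$ has at most $q$ intervals of monotonicity, and these $s$ form a set of measure at most $2q^2\ep$. We have $\exp(-n^{3/5})<(\ep/2)^q$. Integrating over lines and summing over $R$, we see that each pair is resonant on a set of $t$ of measure at most $\ep^{1/2}$. By Fubini's theorem and the Borel--Cantelli lemma, for almost every $t$ and all large $n$, an independent pair is resonant with probability at most $\ep^{1/4}$. Fix such a $t$. This choice does not involve $x$.

Let $\tau_1<\tau_2<\cdots$ be the positions of the non-zero digits of $x$. For $1\leq M\leq n^{1/4}$ let
\[E_M=\{\tau_M\leq n,\ \tau_{M+1}>\tau_M+n^{2/3}\}.\]
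Take a non-resonant pair $\om,\om'\in E_M$, say with $\la_{\tau_M}\leq\la'_{\tau'_M}$. By \eqref{expansion},
\[\Bigl|\sum_{i\leq M}\frac{d_{\tau_i}}{\la_{\tau_i}}-\sum_{i\leq M}\frac{d'_{\tau'_i}}{\la'_{\tau'_i}}\Bigr|\leq\frac{e^{-\lt[n^{2/3}]}}{\la_{\tau_M}}.\]
Hence each $N_{\tau_i}$ is within $1/4$ of another of the $2M$ vectors occurring here. Vectors belonging to different times are at $\ell^1$ distance at least $1$. Therefore $\tau_i=\tau'_i$ and $|N_{\tau_i}-N'_{\tau_i}|_1<1/4$ for all $i\leq M$.

Given $\om$, these inequalities hold with probability at most $e^{-cM}$, since the $\hmP$-measure of a ball of radius $1/4$ is bounded away from $1$. The probability is also at most $C\tau_M^{-1/2}$, by the Berry--Esseen theorem. An inequality $p^2\leq pb+\ep^{1/4}$ implies $p\leq b+\ep^{1/8}$. We conclude that, uniformly in $x$,
\[\mP_x(E_M)\leq Ce^{-cM},\qquad\mP_x(E_M,\ \tau_M>n/2)\leq Cn^{-1/2}.\]

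Finally, consider the event that $n/2<\tau_j\leq n$ and $\tau_{j+1}>\tau_j+n^{2/3}$ for some $j$. Let $M=[n^{1/4}]$. For $j\leq M$ use the second bound. For $M<j\leq n$ use the first, after restarting the orbit at $\tau_{j-M}$. The event has probability $O(n^{-1/4})$, which is summable over the powers of $2$. The Borel--Cantelli lemma gives the claim.
\end{proof}

\begin{lemma}\label{point}
Fix $x\in(0,1]$. For almost every $t\in V$, and all $m,n\geq1$ and $r\in(0,1/2)$,
\[q_m(x)\leq C_{t,x}e^{-cm},\qquad\mP_x(x_n\notin[r,1-r])\leq C_{t,x}\,n^3r^{1/2}.\]
\end{lemma}

\begin{proof}
Fix a word $w$ of length $n$ and a segment $t+s(1,\dots,1)$ in $V$ on which $s$ varies by at most $1/n$. Each $\la_j$, $j\leq n$, varies by a bounded factor. By Lemma \ref{cyl} (1) and (2), applied to $x_1$, at most $C\la_j$ strings $(d_1,\dots,d_j)$ occur on the segment.

For a fixed string $d$, the function $\la_w(x-a_{w,d})$ of $s$ takes each value $y\geq0$ at most once. Indeed, $a_{w,d}+y/\la_w$ is strictly decreasing unless it vanishes. Where $d$ is the string of $x$, this function equals $x_n$ and has derivative $\la_n\sum_{j<n}x_j/\la_j\geq x\la_n$. So the set of $s$ where the string is $d$ and $x_n\in E$ has measure at most $C|E|/(x\la_n)$.

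Summing over strings, we see that $x_n\notin[r,1-r]$ on a set of measure at most $Cr/x$. Likewise, for $n\geq m$, the last $m$ digits are sparse on a set of measure at most $C\la_{n-m}e^{\lt m/2}/(x\la_n)\leq Ce^{-\lt m/2}/x$. Integrating over segments and words gives
\[\int_V\mP_x(x_n\notin[r,1-r])\,dt\leq Cnr/x,\qquad\int_Vq_m(x)\,dt\leq Cm^2e^{-\lt m/2}/x.\]
Apply Markov's inequality and the Borel--Cantelli lemma over $m$, $n$ and dyadic $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $t$ satisfy Proposition \ref{key} and Lemma \ref{runs}. Fix $x$ and a function $f$ of bounded variation. For large $n$, let $A_n$ be the event of Proposition \ref{key} with $m=[n^{4/5}]$ and $M=[n^{1/10}]$. If the orbit hits $0$, then $A_n$ eventually fails. Since $n^{2/3}=o(m/M)$, on almost every other orbit $A_n$ eventually holds.

Put $X_n=\1_{A_n}(f(x_n)-\mu_t(f))$. Then $\E_xX_n\to0$, which gives (2). Moreover $|\E_xX_{n'}X_n|\leq C\exp(-cn^{1/10})$ when $n'\leq n-Kn^{4/5}$, with $C$ depending on $f$. So $N^{-1}\sum_{n\leq N}X_n$ has second moment $O(N^{-1/5})$. It tends to zero almost surely along $N=j^6$, and hence along all $N$ because the $X_n$ are bounded. Taking $f$ to be the monomials proves (1). Integrating (2) against a stationary measure proves (3).
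\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take $K$ from Proposition \ref{key}. Put $M=\lceil\kappa m\rceil$ and $R_n=R_n(m,M)$, and let $g(y)$ be the probability that the first $m$ digits of $y$ are sparse. By \eqref{sparse}, $\mu_t(g)\leq Ce^{-cm}$ and $\bigvee g\leq Ce^{m/2}$. For $n\geq Km$, Proposition \ref{key} gives
\[\mP_x(R_{n+m-1}\setminus R_{n+m})\leq\E_x[\1_A\,g(x_n)]\leq Ce^{-cm}.\]
Summing, we obtain for all $n$
\begin{equation}\label{first}
\mP_x(R_n^c)\leq q_m(x)+Cne^{-cm}.
\end{equation}
Proposition \ref{key} applied to $f$ now gives \eqref{rate}. The last assertion follows from Lemma \ref{point} with $m=[n/K]$.
\end{proof}

\section{Linear response with respect to the slopes}

\subsection{The response formula}

\begin{theorem}\label{C}
For almost every $t\in(0,\infty)^k$ there are $C,\gamma>0$ such that, for every Lipschitz function $f$ and every $t'$ sufficiently close to $t$,
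\[\bigl|\mu_{t'}(f)-\mu_t(f)-\ip{D_t(f)}{t'-t}\bigr|\leq C\Lip(f)\,|t'-t|^{1+\gamma}.\]
The derivative is given by the absolutely convergent series
\[D_t(f)=\frac1{\|\phi_t\|_1}\sum_{j,l\geq0}\E\Bigl[\frac{\om_{j+1}}{\la_j}\int_0^{z_j}\bigl(P_t^lf(z_{j+1})-P_t^lf(T_{b_{j+1}}x)\bigr)dx\Bigr].\]
\end{theorem}

No condition is imposed on $t'$ beyond closeness to $t$. We begin with an identity which holds at every parameter of any compact cube. Primes will refer to $t'$, and $\ep=|t'-t|$ is small. Let $\zeta_j=T_{b''}z'_j$, where $b''$ is chosen uniformly between $b_{j+1}$ and $b'_{j+1}$ by means of an auxiliary independent random variable.

\begin{lemma}\label{diff}
Let $\|f\|_\infty\leq1$ and $\mu_t(f)=0$. If $l_1=\lceil C_2\log(1/\ep)\rceil$ with a sufficiently large constant $C_2$, then up to an error $O(\ep^2l_1)$ the integral $\int f\phi_{t'}\,dx$ equals
\begin{equation}\label{resp}
\sum_{j\geq0}\sum_{l<l_1}\E\Bigl[\frac{\ip{t'-t}{\om_{j+1}}}{\la'_j}\Bigl(z'_jP^lf(\zeta_j)-\int_0^{z'_j}P^lf(T_{b_{j+1}}x)\,dx\Bigr)\Bigr].
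\end{equation}
\end{lemma}

\begin{proof}
Let $u=\sum_{l<l_1}P^lf$, so that $u-Pu=f-P^{l_1}f$. Stationarity of $\mu_{t'}$ gives
\[\int f\phi_{t'}\,dx=\int(P'u-Pu)\phi_{t'}\,dx+\int(P^{l_1}f)\phi_{t'}\,dx.\]
The last integral is $O(\ep^2)$ by \eqref{density} and Lemma \ref{mix}. Extend $u$ periodically from $[0,1)$. If $b''$ is uniform between $b$ and $b'$, a change of variables shows that
\[\int_0^z\bigl(u(b'x)-u(bx)\bigr)dx=\Bigl(1-\frac b{b'}\Bigr)\Bigl(z\,\E u(b''z)-\int_0^zu(bx)\,dx\Bigr).\]
Insert \eqref{density} for $\phi_{t'}$ and use $1-b_{j+1}/b'_{j+1}=\ip{t'-t}{\om_{j+1}}+O(\ep^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $t$ be an interior point of $V$ satisfying \eqref{rate}, \eqref{first} and Lemma \ref{point} for $x=1$. We may assume that $\Lip(f)\leq1$ and $\mu_t(f)=0$. The Markov property and \eqref{first} give, for all $j$ and $m$,
\begin{equation}\label{qz}
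\E q_m(z_{j+1})\leq C(j+1)e^{-cm}.
\end{equation}
Together with \eqref{rate} for $m=[l/K]$, this shows that $\E|P^lf(z_{j+1})|\leq C(j+1)e^{-cl}$. Lemma \ref{mix} gives $|\int_0^zP^lf(T_bx)\,dx|\leq Ce^{-cl}$. Hence the $(j,l)$ term of $D_t(f)$ is $O(e^{-c(j+l)})$.

Now set
\[m=\Bigl[\frac{\log(1/\ep)}{4(K+2)\ut}\Bigr].\]
The terms of \eqref{resp} with $j\geq m$ contribute $O(\ep^{1+c})$. So do the terms of $\ip{D_t(f)}{t'-t}$ with $j\geq m$ or $l\geq l_1$. Let $G$ be the event that $z_n\in[\sqrt\ep,1-\sqrt\ep]$ for $1\leq n\leq(K+2)m$. By Lemma \ref{point}, $\mP(G^c)\leq Cm^4\ep^{1/4}$.

Fix $j<m$. Define $y_n=z'_n$ for $n\leq j$, $y_{j+1}=\zeta_j$, and $y_n=T_{b_n}y_{n-1}$ afterwards. This is an orbit of $1$ with slopes $b_n+O(\ep)$. As long as its digits agree with those of $(z_n)$ and $n\leq(K+2)m$, we have
\[|y_n-z_n|\leq C\ep\la_n\leq C\ep^{3/4}.\]
By induction, on $G$ the digits do agree up to time $(K+2)m$. Thus $\E|z'_j-z_j|\leq C\ep^c$, and for $l\leq Km$,
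\[\E|P^lf(\zeta_j)-P^lf(z_{j+1})|\leq\E|f(y_{j+1+l})-f(z_{j+1+l})|\leq C\ep^c.\]
The agreement of digits and \eqref{qz} also give
\[\E q_m(\zeta_j)\leq\E q_m(z_{j+1})+\mP(G^c)\leq C\ep^c.\]
Since \eqref{rate} holds at every point, we can apply it at $\zeta_j$. For $Km\leq l<l_1$ it yields
\[\E|P^lf(\zeta_j)|+\E|P^lf(z_{j+1})|\leq C(l_1e^{-cm}+\ep^c).\]

Also $\la'_j/\la_j=1+O(m\ep)$. Therefore, in each of the $ml_1$ remaining terms of \eqref{resp}, we may replace $\la'_j,z'_j,\zeta_j$ by $\la_j,z_j,z_{j+1}$ with an error $O(\ep^{1+c})$. After decreasing $c$ we obtain
\[\int f\phi_{t'}\,dx=\|\phi_t\|_1\ip{D_t(f)}{t'-t}+O(\ep^{1+c}).\]
The same estimates give $\|\phi_{t'}\|_1=\sum_j\E[z'_j/\la'_j]=\|\phi_t\|_1+O(\ep^c)$. Division completes the proof.
\end{proof}

\subsection{Failure of linear response}
Recall that $\be>1$ is \emph{simple} if the $T_\be$-orbit of $1$ hits $0$. Simple numbers are dense in $(1,\infty)$ by \cite{Pa}. Let $\nu_\be$ be the absolutely continuous invariant probability measure of $T_\be$. The two parts of the next theorem are counterparts of results of \cite{LS} and \cite{Ba} for unimodal maps.

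\begin{theorem}\label{D}
(1) For almost every $\be>1$,
\[\limsup_{\alpha\to\be}\frac{|\int x\,d\nu_\alpha-\int x\,d\nu_\be|}{|\alpha-\be|}=\infty.\]

(2) Suppose that $\hmP(\{e_1\})>0$. If $\be_1$ is simple, there is a smooth function $g$ such that, for small $s>0$,
\[\mu_{t+s(1,\dots,1)}(g)-\mu_t(g)\geq cs\log(1/s).\]
The set of parameters satisfying the conclusion of Theorem \ref{C} is meager.
\end{theorem}

\begin{proof}
(1) By \cite{Sc}, we may assume that the orbit $z_n=T_\be^n1$ is dense. Put
\[f(x)=x-\int y\,d\nu_\be(y),\quad F(y)=\int_0^yf\,dx,\quad W(y)=\sum_{n\geq0}\be^{-n}F(T_\be^ny).\]
Parry's formula, which is \eqref{density} without noise, gives $W(1)=0$. Let $\alpha=\be-\ep$, let $d_j$ be the digits of $1$ in base $\alpha$, and define $h$ by $1-h=\sum_jd_j\be^{-j}$. Then $c\ep\leq h\leq C\ep$, and uniformly in $n$,
\[T_\be^n(1-h)=\sum_{j\geq1}d_{n+j}\be^{-j}=T_\alpha^n1+O(\ep).\]
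So the integral of $f$ against Parry's unnormalized density for $\alpha$ is $W(1-h)+O(\ep)$.

For each large $n$ with $z_n\geq1/\be$, take $\ep=c\be^{-n}$ so that $\be^nh\leq z_n$. Since $z_j\be^{-j}$ is non-increasing, $T_\be^j(1-h)=z_j-\be^jh$ for $j\leq n$. Taylor's formula gives
\[W(1-h)=-h\sum_{j\leq n}f(z_j)+O(h).\]
If the upper limit were finite, these Birkhoff sums would be bounded. Between consecutive such times $n<n'$, the points $z_{n+1},\dots,z_{n'}$ form a geometric progression, so the sum changes by $(n'-n)f(0)+O(1)$. As $f(0)<0$ and the gaps $n'-n$ are unbounded, this is a contradiction.

(2) Take a smooth $g$ with $\1_{[0,\eta]}\leq g\leq\1_{[0,2\eta]}$. Apply Lemma \ref{diff} to $f=g-\mu_t(g)$ and $t'=t+s(1,\dots,1)$, for which $\ip{t'-t}{\om_{j+1}}=s$. The integrals in \eqref{resp} contribute $O(s)$. Since $\mu_t(g)\leq C\eta$,
\[\int f\phi_{t'}\,dx\geq s\sum_{j\geq0}\sum_{l<l_1}\E\Bigl[\frac{z'_j}{\la'_j}P^lg(\zeta_j)\Bigr]-C\eta s\log\frac1s-Cs.\]
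Let $j+1$ be the first time at which the $T_{\be_1}$-orbit of $1$ hits $0$. On the event $\om_1=\dots=\om_{j+1}=e_1$, which has positive probability, we have $z'_j\geq z_j>0$ and $0\leq\zeta_j\leq Cs$ for small $s$. There $P^lg(\zeta_j)=1$ for $l\leq\log(1/s)/(2\ut)$, once $s$ is small in terms of $\eta$. So the double sum is at least $c\log(1/s)$, with $c$ independent of $\eta$. Choosing $\eta$ small proves the inequality.

For a compact cube $V$ and $L\in\N$, consider the set of $t\in V$ such that $|\mu_{t'}(f)-\mu_t(f)|\leq L\Lip(f)|t'-t|$ for all $t'\in V$ and all Lipschitz $f$. It is closed, since $t\mapsto\mu_t$ is weakly continuous by \eqref{cont}. It has empty interior, since simple numbers are dense. Countably many such sets cover the parameters satisfying the conclusion of Theorem \ref{C}.
\end{proof}

\end{document}
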